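\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\calP}{{\cal P}}

\begin{document}
\title{On the Critical Growth Rate in Context--Tree Prediction:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ziv and Merhav proved that a universal predictor can match the best context--tree predictor with $S_N$ states, uniformly over all binary sequences of length $N$, if and only if $S_N/N\to 0$. We give a self--contained proof of this theorem in about a page. Sufficiency follows from a known betting scheme in which the total capital never changes. Necessity follows from a single sequence that always takes the value the predictor favors less.

The proof also gives more than the original statement. One predictor, with no parameter to tune, serves all horizons and all sublinear growth rates at once. When the growth is not sublinear, universal achievability fails even if uniformity is not required. This answers a question that Ziv and Merhav left open.
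\end{abstract}

\section{Introduction}

In universal prediction of individual sequences, nothing is assumed about the origin of the data, and a predictor is compared with the best member of a reference class, chosen in hindsight. Feder, Merhav and Gutman \cite{FMG} treated the class of finite--state predictors with a fixed number of states. Ziv and Merhav \cite{ZM} considered context--tree predictors whose number of states, $S_N$, grows with the data length $N$, and showed that the critical growth rate is linear.

The sufficiency proof in \cite{ZM} grows a tree of contexts by means of occurrence thresholds. It applies an error bound from \cite{FMG} in each context, and then estimates both the number of contexts and the time spent in those that are too short. The thresholds depend on $N$. A second analysis removes this dependence, but the thresholds must still be matched to $\{S_N\}$. The necessity proof averages over an ensemble of sequences generated by reference predictors, with a new ensemble for each $N$.

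The other known route to sufficiency is prediction with expert advice \cite{CBL}. It is mentioned in \cite{ZM}, but with a bound involving $S_N\log S_N$, which does not cover all sublinear rates. The logarithm disappears if trees are weighted by their size, as was done by Helmbold and Schapire \cite{HS}, following \cite{WST}. Their exponential weights, however, need a learning rate tuned to $N$ and $S_N$. To obtain one predictor for all $N$, one must also design and analyze restarts or changing rates (see \cite{CBL}, and \cite{Leshem} for a recent instance), or use a more elaborate potential function \cite{LS}.

The proof below is simpler than these in two respects. First, sufficiency needs no thresholds, restarts or tuning. It uses one identity and the inequality $\ln(1+u)\ge u-u^2$, and it handles the unknown horizon in the same step. Second, necessity needs no ensemble and no averaging.

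The tools are borrowed. The update rule and its analysis are due to Gaillard, Stoltz and van Erven \cite{GSE}, who built on \cite{BM} and \cite{CMS}. Running that rule on all pairs of an expert and a learning rate is the iProd scheme of Koolen and van Erven \cite{KE}. The weights on trees are a variant of those in \cite{HS} and \cite{WST}. The sequence that contradicts a given predictor is the classical diagonal device of \cite{Putnam} and \cite{Oakes}. Our contribution is to show that these tools alone prove the whole theorem, and that the last one settles the open question of \cite{ZM}. Everything we use is proved below.

Section 2 contains the definitions and the theorem, and Sections 3 and 4 prove its two directions. The appendix, which the proof does not need, explains how to compute the predictor.

\section{Problem Formulation and Main Result}

Let $x_1,x_2,\ldots$ be bits, and write $x^t=(x_1,\ldots,x_t)$, with $x^0=\emptyset$ the empty word. A {\it predictor} produces, for each $t\ge1$, a possibly random guess $\hat{x}_t$ based on $x^{t-1}$. It is not told the horizon $N$. Its error probability at time $t$, with respect to its own randomization, is denoted by
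\[
\ell_t=\Pr\{\hat{x}_t\ne x_t\}.
\]

By a {\it tree} $T$ we mean a finite binary tree in which every internal node has two children and every leaf is labeled $0$ or $1$. Its number of nodes is $|T|$. Its guess $T(x^{t-1})$ is the label of the leaf reached by walking from the root along the branches $x_{t-1},x_{t-2},\ldots$. If the past runs out before a leaf is reached, we set $T(x^{t-1})=0$.

A member of the reference class $\calP_S^*$ of \cite{ZM} has two components. One is a tree with $S^C\ge1$ leaves, called its {\it context tree}. The other is a set of $S^T\le S-S^C$ {\it transient states}. These are the internal nodes of a prefix tree, that is, a possibly empty set of binary words closed under taking prefixes, and each of them carries an output bit. As long as $x^{t-1}$ is a transient state, its output bit is the guess for $x_t$. Afterwards the context tree makes the guesses.\footnote{Time is indexed as in Section 4 of \cite{ZM}, where the root of the prefix tree predicts $x_1$. The proofs do not depend on what a reference predictor does when the past is too short to reach a leaf of its context tree.}

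The {\it context predictability} $\kappa(x^N,S)$ is the smallest fraction of errors made on $x^N$ by a member of $\calP_S^*$. Randomized outputs would not lower it, since the expected number of errors is affine in the output probabilities. The {\it redundancy} of a predictor is
\[
\rho(x^N,S)=\frac1N\sum_{t=1}^N\ell_t-\kappa(x^N,S).
\]
Given positive integers $\{S_N\}$, the context predictability is {\it universally achievable} if some predictor satisfies $\limsup_{N}\rho(x^N,S_N)\le0$ for every infinite sequence. It is universally achievable {\it uniformly rapidly} if some predictor satisfies $\limsup_{N}\max_{x^N}\rho(x^N,S_N)\le0$.

\begin{theorem}
The condition $S_N/N\to0$ is necessary and sufficient for the context predictability with respect to $\{S_N\}$ to be universally achievable uniformly rapidly. More precisely:
\begin{itemize}
\item[(a)] There is one predictor such that, for all $N$, $S$, $x^N$ and all $\eta\in\{\frac12,\frac14,\frac18,\ldots\}$,
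\begin{equation}\label{upper}
\rho(x^N,S)\le\eta+\frac{3S+\ln(1/\eta)}{\eta N}.
\end{equation}
\item[(b)] For every predictor there is one infinite sequence such that, for all $N$ and $S$,
\begin{equation}\label{lower}
\rho(x^N,S)\ge\frac{\min\{S-1,N\}}{2N}.
\end{equation}
\end{itemize}
\end{theorem}

\noindent{\bf Discussion:}
The first sentence is the theorem of \cite{ZM}, and it follows directly from (a) and (b). If $S_N/N\to0$, then (\ref{upper}) gives $\limsup_N\max_{x^N}\rho(x^N,S_N)\le\eta$ for arbitrarily small $\eta$. If $S_N/N\not\to0$, then (\ref{lower}) gives $\limsup_N\rho(x^N,S_N)>0$ along one infinite sequence. The latter also rules out universal achievability that is not uniformly rapid, the case left open in \cite{ZM}. The two notions of achievability therefore coincide.

\section{A Betting Scheme -- Proof of Sufficiency}

Introduce one gambler for each pair $(T,\eta)$, where $T$ is a tree and $\eta\in\{\frac12,\frac14,\ldots\}$, with initial capital
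\[
W_0(T,\eta)=\eta\,3^{-|T|}.
\]
The total capital is at most $1$. Indeed, the values of $\eta$ sum to $1$, and $3^{-|T|}$ is the probability of obtaining $T$ when a tree is grown from the root by making each node, independently and with equal probabilities, a leaf labeled $0$, a leaf labeled $1$, or an internal node.

At time $t$, gambler $(T,\eta)$ stakes a fraction $\eta$ of its capital on the guess $T(x^{t-1})$. {\it The predictor draws a gambler with probability proportional to its stake and copies its guess.} Thus, if $e_t(T)\in\{0,1\}$ indicates an error of $T$ at time $t$, then
\begin{equation}\label{loss}
\ell_t=\frac{\sum_{T,\eta}\eta\,W_{t-1}(T,\eta)\,e_t(T)}{\sum_{T,\eta}\eta\,W_{t-1}(T,\eta)}.
\end{equation}
Once $x_t$ is revealed, the losing stakes are collected and shared among all gamblers in proportion to their stakes:
\begin{equation}\label{update}
W_t(T,\eta)=W_{t-1}(T,\eta)\,\bigl[1+\eta\,(\ell_t-e_t(T))\bigr].
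\end{equation}
The bracket is at least $\frac12$, so all capitals stay positive. By (\ref{loss}), their total never changes. Hence the scheme is well defined, and no gambler ever holds more than $1$.

For $u\ge-\frac12$ we have $\ln(1+u)\ge u-u^2$, because the difference of the two sides has derivative $u(1+2u)/(1+u)$ and so is smallest at $u=0$. Applying this to each factor in (\ref{update}), and using $|\ell_t-e_t(T)|\le1$, we get for every gambler
\begin{equation}\label{main}
0\ge\ln W_N(T,\eta)\ge\ln\eta-|T|\ln3+\eta\sum_{t=1}^N\bigl(\ell_t-e_t(T)\bigr)-\eta^2N.
\end{equation}

Now take a member of $\calP_S^*$ that attains $\kappa(x^N,S)$, and let $T$ be its context tree. Since $T$ has at most $S$ leaves, $|T|<2S$ and the depth of $T$ is less than $S$. The transient states are also words of length less than $S$. So this member makes the same guess as $T$ at every time $t>S$, and
\[
\sum_{t=1}^N e_t(T)\le N\kappa(x^N,S)+S.
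\]
Substituting into (\ref{main}) gives
\[
\eta N\rho(x^N,S)\le\eta^2N+(\eta+2\ln3)S+\ln(1/\eta).
\]
As $\eta+2\ln3<3$, this proves part (a). $\Box$

\medskip
We add two comments on the scheme.
\begin{itemize}
\item[1.] The value of $\eta$ in (\ref{upper}) is chosen only in the analysis. Taking it of the order of $\sqrt{(S_N+\ln N)/N}$ bounds the redundancy by a quantity of the same order. For sublinear $S_N$, this improves on the order $(S_N/N)^{1/3}$ obtained for the horizon--dependent algorithm of \cite{ZM}.
\item[2.] Although there are infinitely many gamblers, the $t$--th prediction can be computed exactly with a number of arithmetic operations polynomial in $t$, as the appendix shows. We do not claim that it is as cheap to run as the algorithm of \cite{ZM}.
\end{itemize}

\section{Proof of Necessity}

Given a predictor, define an infinite sequence recursively: let $x_t=0$ if $\Pr\{\hat{x}_t=1\}\ge\frac12$ on the past $x^{t-1}$, and let $x_t=1$ otherwise. Then $\ell_t\ge\frac12$ for every $t$.

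Given $N$ and $S$, put $n=\min\{S-1,N\}$. Take the $n$ transient states $x^0,\ldots,x^{n-1}$, with output bits $x_1,\ldots,x_n$, respectively. As the context tree, take a single leaf labeled with a most frequent bit among $x_{n+1},\ldots,x_N$ (either bit if $n=N$). This member of $\calP_S^*$ makes no error up to time $n$, and at most $(N-n)/2$ errors in the rest of $x^N$. Therefore
\[
\rho(x^N,S)\ge\frac12-\frac{N-n}{2N}=\frac{n}{2N},
\]
which proves part (b). $\Box$

\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

We evaluate the infinite sums of Section 3 by a recursion of the kind used in \cite{HS} and \cite{WST}. Fix $t$. For $i<t$ and $b\in\{0,1\}$, put $g_i(b)=1+\eta(\ell_i-|b-x_i|)$. For a word $v$, let $I(v)$ be the set of times $1\le i<t$ at which $v$ is a suffix of $x^{i-1}$, and for these times write $x^{i-1}=u_iv$. Define
\[
w_v(T)=3^{-|T|}\prod_{i\in I(v)}g_i(T(u_i)),\qquad Z(v)=\sum_Tw_v(T).
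\]
When $x^{t-1}=uv$, define also $Y(v)=\sum_Tw_v(T)\,T(u)$. The stake of gambler $(T,\eta)$ is $\eta^2w_\emptyset(T)$, so
\begin{equation}\label{ratio}
\Pr\{\hat{x}_t=1\}=\frac{\sum_\eta\eta^2\,Y(\emptyset)}{\sum_\eta\eta^2\,Z(\emptyset)}.
\end{equation}

Let $E_b(v)=\prod_{i\in I(v)}g_i(b)$. Let $D(v)=g_i(0)$ if $v=x^{i-1}$ for some $i<t$, and $D(v)=1$ otherwise. Every tree is either a labeled leaf or a root with two subtrees, and hence
\begin{align}
3Z(v)&=E_0(v)+E_1(v)+D(v)\,Z(0v)\,Z(1v),\label{Z}\\
3Y(v)&=E_1(v)+D(v)\,Y(av)\,Z(\bar{a}v),
\end{align}
where, in the second line, $av$ is a suffix of $x^{t-1}$ and $\bar{a}=1-a$. The second recursion ends at $Y(x^{t-1})=\frac13$. The first ends when $I(v)$ is empty. In that case $Z(v)$ equals $z=\sum_T3^{-|T|}\le1$, and (\ref{Z}) reads $3z=2+z^2$, so $z=1$.

Fewer than $t^2$ words have a nonempty $I(v)$, and each $Y(v)$ and $Z(v)$ is a polynomial in $\eta$ of degree less than $t$. Once their coefficients are computed, the sums in (\ref{ratio}) are obtained by replacing each power $\eta^k$ with $\sum_{j\ge1}2^{-jk}=1/(2^k-1)$. The number of arithmetic operations is thus polynomial in $t$.

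\end{document}
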